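\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{challenge}{Challenge}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\New}{\mathcal{N}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\er}{\mathfrak{e}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\title[Convergence of Bourgain's constants]{Random slices, polynomial convergence, and computability of the dimension of harmonic measure}
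\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n-b_n$ be the supremum of the Hausdorff dimensions of harmonic measures in $\RR^n$. Colbrook--Sadeghi and Badger--Jain recently showed that $b_n$ decreases to a positive limit $b_\infty$, contrary to the conjectured formula $b_n=1/(n-1)$. We prove that $0\leq b_n-b_\infty\leq Cn^{-1/4}\log^3n$. Thus, the codimension of harmonic measure on a domain of any dimension can be matched, up to $\epsilon$, in a dimension polynomial in $1/\epsilon$. We also express $b_n$ through an extremal problem at a finite scale, with an error term that depends only logarithmically on $n$. It follows that every $b_n$, as well as $b_\infty$, can be computed to any prescribed accuracy by a finite procedure. The proof restricts the Green function to random affine slices. A main ingredient is a pointwise Harnack-type estimate for averages of subharmonic functions, with constants independent of the dimension.
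\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Run Brownian motion in a bounded domain $\Omega\subset\RR^n$ until it reaches the boundary. The law of the terminal point is the \emph{harmonic measure} $\omega_\Omega$. Its \emph{upper Hausdorff dimension}, the smallest dimension of a Borel set that carries it, is the same for all starting points. Write $d_n$ for the supremum of these dimensions over all bounded domains in $\RR^n$, and call $b_n:=n-d_n$ \emph{Bourgain's constant}. Jones and Wolff \cite{JW} proved that $b_2=1$. In space, the basic facts are the following.

\begin{oldtheorem}[Bourgain \cite{Bo}, Wolff \cite{Wo}]
For all $n\geq3$, we have $0<b_n<1$.
\end{oldtheorem}

Passing from $\Omega$ to a cylinder over $\Omega$ shows that $b_{n+1}\leq b_n$, so the limit $b_\infty:=\lim_n b_n$ exists. The two central problems are to find $b_n$ and to describe its behavior as $n\to\infty$; see \cite[\S\S1--2]{ABG} and \cite[\S6]{To}. A conjecture going back to Bishop \cite{Bi} predicted that $b_n=1/(n-1)$. Badger and Genschaw \cite{BG} gave the first explicit lower bounds. Albert, Badger, and Genschaw \cite{ABG} improved them to $b_n\geq(n-1)^{-(2n+6.12\sqrt n)}$ and posed ten challenges, several of which concern the computation of $b_n$ and its dependence on $n$. Two independent papers then showed that the predicted formula is false.

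\begin{oldtheorem}[Colbrook--Sadeghi \cite{CS}, Badger--Jain \cite{BJ}]\label{t:old}
We have $b_n>1-e^{-2}$ for all $n\geq3$. Moreover, $b_3>45/49$ \cite{CS} and $b_\infty>1-e^{-2}$ \cite{BJ}.
\end{oldtheorem}

Both papers also characterize $d_n$. In \cite{CS} it is a supremum over self-similar sets, and in \cite{BJ} it is a maximum over scale-invariant distributions of subharmonic functions. These characterizations involve infinitely many scales and come with no error estimate. To our knowledge, no procedure was known to produce upper bounds that converge to $d_n$, and no rate was known for the convergence $b_n\to b_\infty$.

\subsection{New results and proof strategy}

Our main result is a quantitative converse to the inequality $b_{n+1}\leq b_n$. Unless we say otherwise, $C$ and $c$ denote positive absolute constants. In particular, they do not depend on any dimension.

\begin{theorem}\label{t:rate}
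For all $N\geq n\geq3$,
\[
0\leq b_n-b_N\leq C\,\frac{\log^3n}{n^{1/4}}.
\]
Hence $b_n=b_\infty+O(n^{-1/4}\log^3n)$.
\end{theorem}

The second result determines $b_n$ from a problem at a finite scale. A \emph{trap} is a bounded Borel function $V\geq0$ on $\RR^n$ with bounded support. Its \emph{survival function} $w_V$ is the solution of $\Delta w=Vw$ that tends to $1$ at infinity. Define the \emph{capacity} and the \emph{Fisher information} of $V$ by
\begin{equation}\label{e:cap}
\cp V:=\int Vw_V,\qquad I(V):=\int\frac{|\nabla w_V|^2}{w_V}=\int Vw_V\log\frac1{w_V},
\end{equation}
where the last equality is an integration by parts. For $T\geq0$, put
\[
H_n(T):=\sup\left\{\frac{I(V)}{\cp V}:\ 0\leq V\leq e^{2T}\one_{B(0,1)},\ \cp V>0\right\}.
\]

\begin{theorem}\label{t:formula}
For all integers $n\geq3$ and $T\geq2$,
\begin{equation}\label{e:formula}
-\,C\,\frac{\log(nT)}{T}\ \leq\ 2-b_n-\frac{H_n(T)}{T}\ \leq\ C\,\frac{\log^3(nT)}{\sqrt T}.
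\end{equation}
\end{theorem}

\begin{corollary}\label{c:compute}
There is an algorithm that, given $n\in\{3,4,\dots\}\cup\{\infty\}$ and a rational $\epsilon>0$, halts with a rational number within $\epsilon$ of $b_n$.
\end{corollary}

The algorithm is far too slow to run, and we do not improve the numerical bounds in Theorem \ref{t:old}.

Following \cite{BJ}, write $a_n:=2-b_n\in[1,2]$. This is the largest order to which a Green function can vanish at typical points of harmonic measure. A trap of height $e^{2T}$ resolves lengths down to $e^{-T}$, which explains why $H_n(T)$ should be close to $a_nT$. In \S\ref{s:graft}, we show that traps can be grafted onto one another at the price of $O(\log nT)$ scales. In \S\ref{s:domains}, repeated grafting produces a domain and proves the first inequality in \eqref{e:formula}.

For the other direction, we must cut good traps in $\RR^n$ out of a Green function $u$ in $\RR^N$. If $A$ is an $N\times n$ Gaussian matrix, suitably normalized, then the Laplacian of $\xi\mapsto u(x+A\xi)$ differs from $\Delta u$ by about $n^{-1/2}|D^2u|$. These errors accumulate over the scales, so a slice is only useful inside a short window of scales. The main difficulty is to isolate such a window at a cost independent of the dimension, since the usual covering and doubling arguments lose factors like $2^N$. In \S\ref{s:free}, we average $u$ along the heat flow with a heavy-tailed weight and prove that the averages obey pointwise derivative bounds with absolute constants. In \S\ref{s:slices}, these averages supply all of the cutoff functions that we need. The three results above are deduced in \S\ref{s:end}.

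Several ideas come from earlier work. Iterating a finite gain to raise the dimension goes back to Wolff \cite{Wo}. The equivalence of a potential with a cloud of small obstacles is classical \cite{Kac,RT,CM}, and replacement of a set by small copies is used in \cite{CS}. What we add is polynomial dependence on $n$. Heat regularization of the Green function and Fisher information appear in both \cite{BJ} and \cite{CS}, and the latter relates $\int|\nabla w|^2/w$ to dimension. Random linear substitutions were used by Ghazi, Kamath, and Raghavendra \cite{GKR} to reduce the dimension in Gaussian noise stability problems, whose computability was proved by De, Mossel, and Neeman \cite{DMN}.

\section{Three remaining challenges}

We record what the theorems above leave open. The exponent $1/4$ comes from balancing two errors, and we have no reason to believe that it is optimal.

\begin{challenge}
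Decide whether $b_n-b_\infty=O(1/n)$.
\end{challenge}

Theorem \ref{t:rate} limits how much can be gained by raising the ambient dimension, but it does not show that anything is gained. The next problem is a weak form of a question in \cite[\S2]{ABG}.

\begin{challenge}
Prove that $b_n>b_\infty$ for every $n$.
\end{challenge}

By Corollary \ref{c:compute}, each true inequality of the form $b_n>b_{n+1}$, $b_n>r$, or $b_n<r$, with $r$ rational, can be verified by a finite computation.

\begin{challenge}
Find a practical version of \eqref{e:formula} and determine the second decimal of $d_3$.
\end{challenge}

\section{Principles of grafting traps}\label{s:graft}

\subsection{Survival functions}

Let $n\geq3$, let $\New$ be the Newtonian kernel with $-\Delta\New=\delta_0$, and let $B_t$ be Brownian motion with generator $\Delta$. We use standard facts about the Feynman--Kac formula \cite{CZ} and Newtonian potentials \cite{La}. If $V$ is a trap and $w=w_V$, then
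\[
w(x)=\EE_x\exp\Big(-\int_0^\infty V(B_t)\,dt\Big),\qquad w=1-\New*(Vw),
\]
$w\in C^1$, and $0<\inf w\leq w\leq1$. The dilated trap $s^{-2}V(\cdot/s)$ has survival function $w(\cdot/s)$. Its capacity and Fisher information are $s^{n-2}$ times those of $V$.

\begin{lemma}\label{l:basic}
Suppose that $V\leq\Lambda\one_{B(0,2)}$, where $\Lambda\geq1$. Then, for all $M\geq1$,
\[
|\{w_V\leq\tfrac12\}\cap B(0,2)|\leq64\cp V,\qquad
\int Vw_V\Big(\log\frac1{w_V}-M\Big)_+\leq64\Lambda e^{-M}\cp V.
\]
In particular, $I(V)\leq(\log\Lambda+6)\cp V$ and $0\leq H_n(T)\leq2T+6$.
\end{lemma}

\begin{proof}
By Hardy's inequality, $\int(1-w)^2|x|^{-2}\leq4\int|\nabla w|^2=4\int(1-w)Vw\leq4\cp V$. This gives the first estimate. Hence $\int_{\{w\leq e^{-s}\}}Vw\leq64\Lambda e^{-s}\cp V$ for $s\geq1$. Integrate over $s\geq M$. For the last assertion, take $M=\log(64\Lambda)$.
\end{proof}

\begin{lemma}[stability]\label{l:stable}
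Let $V$ be a trap. If $U\in C^1$ tends to $1$ at infinity and $\Delta U=VU+\er$ with $\er\in L^1\cap L^\infty$, then $\int V|U-w_V|\leq\|\er\|_1$.
\end{lemma}

\begin{proof}
The Green operator $G_V$ of $-\Delta+V$ is symmetric and positivity preserving, and $G_VV=1-w_V\leq1$. By the maximum principle, $U-w_V=-G_V\er$. Thus, $\int V|U-w_V|\leq\int|\er|\,G_VV\leq\|\er\|_1$.
\end{proof}

For $M\geq1$, put $\Phi_M(t):=t\min\{\log^+(1/t),M\}$. This function is $M$-Lipschitz on $[0,\infty)$, vanishes at $0$, and satisfies
\begin{equation}\label{e:Phi}
\Phi_{2M}(st)\geq t\,\Phi_M(s)+s\,\Phi_M(t)\qquad\text{for all }s,t\in[0,1].
\end{equation}
By Lemma \ref{l:basic},
\begin{equation}\label{e:trunc}
I(V)-\cp V\leq\int V\Phi_M(w_V)\leq I(V)\quad\text{if }V\leq2e^{2T}\one_{B(0,2)}\text{ and }M\geq2T+10.
\end{equation}

\subsection{Cubical traps}

\begin{definition}
A trap is \emph{$\theta$-cubical of height $\lambda$} if it equals $\lambda\one_F$, where $F$ is a finite (possibly empty) union of nonoverlapping, axis-parallel cubes of side length $\ell=(\theta/\lambda)^{1/2}$.
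\end{definition}

In the next two lemmas, $C_0\geq1$ is a sufficiently large absolute constant and
\begin{equation}\label{e:theta}
T\geq2,\qquad0<\epsilon<1,\qquad0<\theta\leq\Big(\frac{\epsilon}{nT}\Big)^{C_0},\qquad1\leq\lambda_0,\lambda_1\leq e^{2T}.
\end{equation}
We write $\ell_i=(\theta/\lambda_i)^{1/2}$, and $\lambda_Q=\lambda_i$ if the cube $Q$ is associated to the index $i$.

\begin{lemma}\label{l:cubical}
Assume \eqref{e:theta}. Let $V=V_0+V_1$ with $0\leq V_i\leq\lambda_i\one_{B(0,1)}$, and let $\Phi^0,\Phi^1$ be $1$-Lipschitz functions that vanish at $0$. There are $\theta$-cubical traps $V_i'$ of height $\lambda_i$, made of cubes of the grid $\ell_i\mathbb Z^n$ inside $B(0,2)$, such that $V'=V'_0+V'_1$ satisfies
\[
\sum_i\int V_i'\,\Phi^i(w_{V'})\geq\sum_i\int V_i\,\Phi^i(w_V)-\epsilon\cp V.
\]
\end{lemma}

\begin{proof}
Write $w=w_V$. Call a quantity \emph{negligible} if its modulus is at most $Cn^2T\theta^{1/4}\cp V$. It suffices to show that we lose a negligible amount. Recall that $I(V)\leq CT\cp V$.

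\emph{Step 1: smoothing.} Let $k_i$ be the probability density proportional to $e^{-|x|/r_i}$, where $r_i=\theta^{1/4}\lambda_i^{-1/2}$. Its second moment is $n(n+1)r_i^2$. Thus, $\New-\New*k_i$ is nonnegative and has integral $(n+1)r_i^2/2$. Put
\[
\overline V_i=V_i*k_i,\qquad h_i=V_i*(\New-\New*k_i),\qquad\overline V=\overline V_0+\overline V_1,\qquad h=h_0+h_1.
\]
Then $\Delta h_i=\overline V_i-V_i$ and $0\leq h_i\leq n\sqrt\theta$, and $h_i$ decays exponentially. Hence
\[
\int w|\nabla h_i|^2=\frac12\int h_i^2\,Vw+\int wh_i(V_i-\overline V_i)\leq2n\sqrt\theta\cp V.
\]
By the Cauchy--Schwarz inequality, $\int|\nabla w||\nabla h_i|$ is negligible. Integrating by parts, we see that $\int(\overline V_i-V_i)\Phi^i(w)$ and $\int(\overline V_i-V_i)w$ are negligible. Moreover, if $U=we^h$, then $\Delta U-\overline VU=e^h(w|\nabla h|^2+2\nabla w\cdot\nabla h)$ has negligible $L^1$ norm.

\emph{Step 2: step functions.} On each grid cube of side length $\ell_i$ inside $B(0,2)$, let $\widetilde V_i$ be the minimum of $\overline V_i$ on that cube. Put $\widetilde V_i=0$ elsewhere. Since $|\nabla\overline V_i|\leq\overline V_i/r_i$,
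\[
\int(\overline V_i-\widetilde V_i)w\leq\sqrt n\,\theta^{1/4}\int\overline V_iw+\int_{|x|>3/2}\overline V_i.
\]
The last term is at most $4n(n+1)r_i^2\int V_i$, and $\int V_i\leq66\lambda_i\cp V$ by Lemma \ref{l:basic}. So both terms are negligible. Let $\widetilde w$ be the survival function of $\widetilde V=\widetilde V_0+\widetilde V_1$. Lemma \ref{l:stable}, applied to $U$ and $\widetilde V$, shows that $\int\widetilde V|\widetilde w-w|$ is negligible. Therefore, $\int\widetilde V_i\Phi^i(\widetilde w)-\int V_i\Phi^i(w)$ is negligible, and $\cp\widetilde V\leq2\cp V$.

\emph{Step 3: random selection.} Write $\widetilde V=\sum_Qp_Q\lambda_Q\one_Q$, where $Q$ ranges over both grids and $0\leq p_Q\leq1$. Let $V'=\sum_Q\eta_Q\lambda_Q\one_Q$, where the $\eta_Q\in\{0,1\}$ are independent with means $p_Q$. Put $A=\int_0^\infty\widetilde V(B_t)\,dt$, $A_Q=\int_0^\infty\lambda_Q\one_Q(B_t)\,dt$, and
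\[
\kappa_Q(x):=\frac{G_{\widetilde V}(\lambda_Q\one_Q\widetilde w)(x)}{\widetilde w(x)}=\frac{\EE_x[e^{-A}A_Q]}{\EE_x[e^{-A}]}.
\]
Since $Q$ lies in a ball of radius $\sqrt n\,\ell_i/2$, we have $\sup_x\EE_xA_Q\leq n\theta/(8(n-2))\leq\theta/2$. Thus, $\EE_xe^{A_Q/\theta}\leq2$ by Khasminskii's lemma. Jensen's inequality for the probability measure with density $e^{-A}/\widetilde w(x)$, applied to $A_Q/\theta$ and to $A$, gives
\[
\kappa_Q\leq\theta\log(2/\widetilde w),\qquad\sum_Qp_Q\kappa_Q\leq\log(1/\widetilde w).
\]
Let $\xi=\sum_Q(\eta_Q-p_Q)\kappa_Q$. At each point, $\xi$ and all of its partial sums have variance at most $\theta\log^2(2/\widetilde w)$. Separating the term indexed by $Q$ from the others, we obtain
\begin{equation}\label{e:xi}
\EE\big[(\eta_Q+p_Q)|\xi|\big]\leq4p_Q\sqrt\theta\log(2/\widetilde w).
\end{equation}
The function $U'=\widetilde w(1-\xi)$ satisfies $\Delta U'-V'U'=(V'-\widetilde V)\widetilde w\xi$. By Lemma \ref{l:stable} and \eqref{e:xi},
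\[
\EE\int V'|w_{V'}-\widetilde w|\leq8\sqrt\theta\,\big(\cp\widetilde V+I(\widetilde V)\big),
\]
which is negligible. Since $\EE V_i'=\widetilde V_i$, some outcome has the required property.
\end{proof}

\subsection{Grafting}

We next replace each cube by a cloud of small copies of another trap. The balls that enclose the copies are allowed to overlap. Insisting on disjoint balls would cost a factor exponential in $n$.

\begin{lemma}\label{l:cloud}
Assume \eqref{e:theta}. Let $V=V_0+V_1\neq0$, where $V_i$ is $\theta$-cubical of height $\lambda_i$ and supported in $B(0,2)$. Let $W_i\leq\Lambda_i\one_{B(0,1)}$ be nonzero traps, where $\Lambda_i\geq1$. There are numbers $s_i\in[\theta^6\ell_i/2,\theta^6\ell_i]$ and, inside each cube $Q$ of $V_i$, finitely many copies $W^j=s_i^{-2}W_i((\cdot-x_j)/s_i)$ whose capacities add up to $\lambda_i|Q|$, with the following property. Put
\[
\Lambda'=\max_{i:V_i\neq0}\Lambda_is_i^{-2},\qquad V'=\min\Big\{\sum_jW^j,\Lambda'\Big\},\qquad V^j=\frac{W^j\,V'}{\sum_kW^k}.
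\]
Write $w=w_V$, $w'=w_{V'}$, and $w^j=w_{W^j}$. Let $w_Q$ be the mean of $w$ on $Q$, and let $Q(j)$ be the cube to which the $j$-th copy belongs. Then
\begin{gather}
\sum_Q\lambda_Q\int_Q|w-w_Q|\leq\epsilon\cp V,\label{e:cloud-a}\\
\sum_j\int\Big(V^j\,|w'-w_{Q(j)}w^j|+(W^j-V^j)\,w_{Q(j)}w^j\Big)\leq\epsilon\cp V.\label{e:cloud-b}
\end{gather}
\end{lemma}

\begin{proof}
Now call a quantity negligible if it is at most $Cn\sqrt{\theta T}\cp V$. By Poincar\'e's inequality, the left hand side of \eqref{e:cloud-a} is at most
\[
\sqrt{2n\theta}\int\sqrt V\,|\nabla w|\leq\big(2n\theta\,I(V)\cp V\big)^{1/2},
\]
which is negligible.

\emph{Step 1: a corrector with compact support.} Let $W$ be $W_0$ or $W_1$, and put $\mathfrak c=\cp W$ and $\rho=\theta^{-5}$. Note that $\mathfrak c\leq n(n-2)|B(0,1)|\leq6n^2$, because $\New*(Ww_W)(0)\leq1$. Let $k$ be the uniform probability density on $B(0,\rho)$, and put
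\[
p=1-w_W,\qquad f=(Ww_W)*k,\qquad\overline p=p*k=\New*f,\qquad z=\frac{1-p}{1-\overline p}.
\]
Then $f\leq n^2\rho^{-n}$ and $\overline p\leq n/\rho$. Also $\overline p\leq p$, with equality outside $B(0,2\rho)$. Hence
\begin{equation}\label{e:z}
w_W\leq z\leq\min\{1,(1+2n/\rho)w_W\},\qquad z=1\text{ outside }B(0,2\rho).
\end{equation}
The kernel $\New-\New*k$ has integral at most $\rho^2$, and its gradient has $L^1$ norm at most $\rho$. Furthermore, $\int|\nabla p|^2\leq\mathfrak c$ and $\int|\nabla\overline p|^2=\int\overline pf\leq n\mathfrak c/\rho$. A direct computation gives
\[
\Delta z=(W-f)z+\er,\qquad\er=\frac{2\nabla z\cdot\nabla\overline p-zf\overline p}{1-\overline p}.
\]
These facts and the Cauchy--Schwarz inequality yield
\begin{equation}\label{e:z-norms}
\int(1-z)\leq C\rho^2\mathfrak c,\qquad\int|\nabla z|\leq C\rho\,\mathfrak c,\qquad\int|\er|\leq C\sqrt{n/\rho}\;\mathfrak c.
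\end{equation}

\emph{Step 2: random centers.} Choose $s_i$ in the stated interval so that $\lambda_i\ell_i^n/(s_i^{n-2}\cp W_i)$ is an integer. This is possible, because the quotient is at least $1$ and varies by a factor of at least $2$. In each cube $Q$ of $V_i$, choose that many centers $x_j$, independently and uniformly among the points at distance at least $2\theta\ell_i$ from $\partial Q$. Let $z_j,f_j,\er_j$ be the corresponding translates and dilates of $z,f,\er$. Since $\rho s_i\leq\theta\ell_i$, we have $z_j=1$ outside $Q$. By \eqref{e:z} and \eqref{e:z-norms}, at almost every point,
\begin{equation}\label{e:means}
\begin{gathered}
\EE\sum_jW^jz_j\leq CV,\qquad\EE\sum_j(1-z_j)\leq C\theta^3,\\
\EE\sum_j|\nabla z_j|\leq C\theta^{3/2}\sqrt V,\qquad\EE\sum_j|\er_j|\leq C\sqrt n\,\theta^{5/2}V.
\end{gathered}
\end{equation}
Let $f_Q$ be the sum of the $f_j$ with $Q(j)=Q$. Its mean is at most $2\lambda_Q$, and equals $(1+O(n\theta))\lambda_Q$ on $Q$ outside a boundary layer of volume $Cn\theta|Q|$. Since $f_j\leq4n^2\theta^2\lambda_Q$, its variance is at most $8n^2\theta^2\lambda_Q^2$. Thus, $\EE|f_Q-\lambda_Q|$ is at most $3\lambda_Q$ on $Q$ and has average at most $Cn\theta\lambda_Q$ there. Writing $w=w_Q+(w-w_Q)$, we conclude that
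\begin{equation}\label{e:mismatch}
\EE\int w\,\Big|V-\sum_jf_j\Big|\quad\text{is negligible}.
\end{equation}

\emph{Step 3: an approximate solution.} Put $U=w\prod_jz_j$. We have
\begin{align*}
|\Delta U-V'U|\leq{}&w\Big|V-\sum_jf_j\Big|+\Big(\sum_jW^j-V'\Big)U+w\sum_j|\er_j|\\
&+w\sum_{j\neq k}|\nabla z_j||\nabla z_k|+2|\nabla w|\sum_j|\nabla z_j|.
\end{align*}
Since $(\sum t_j-1)_+\leq\sum_{j\neq k}t_jt_k$ for $t_j\in[0,1]$, the second term on the right is at most $w\sum_{j\neq k}W^jz_jW^kz_k/\Lambda'$. Its mean is at most $CV^2w/\Lambda'\leq C\theta Vw$. By independence, \eqref{e:means}, and \eqref{e:mismatch}, all five terms have negligible expected integral. By Lemma \ref{l:stable}, so does $V'|w'-U|$. Finally, by \eqref{e:z},
\[
W^j|U-w_{Q(j)}w^j|\leq W^jz_j\Big(w\sum_{k\neq j}(1-z_k)+\frac{2n}\rho\,w+|w-w_{Q(j)}|\Big).
\]
The sum of these functions over $j$ has negligible expected integral as well. By the triangle inequality, the left hand side of \eqref{e:cloud-b} has negligible mean.
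\end{proof}

\begin{proposition}[grafting inequality]\label{p:graft}
There is an absolute constant $C_1$ with the following property. Let $T\geq2$, $R\geq C_1\log(nT)$, and $T_0,T_1\geq0$, and suppose that $\max_iT_i+R\leq\tau\leq T$. If $V=V_0+V_1$ and $0\leq V_i\leq e^{2T_i}\one_{B(0,1)}$, then
\begin{equation}\label{e:graft}
I(V)+\sum_iH_n(\tau-T_i-R)\int V_iw_V\leq(H_n(\tau)+6)\cp V.
\end{equation}
\end{proposition}

\begin{proof}
Suppose not, and put $M=2T+10$. By \eqref{e:trunc}, there are traps $W_i$ admissible for $H_n(\tau-T_i-R)$ with
\[
h_i:=\frac1{\cp W_i}\int W_i\Phi_M(w_{W_i})\geq H_n(\tau-T_i-R)-2.
\]
The functions $\Phi^i(t)=\Phi_M(t)+(h_i-H_n(\tau)-1)t$ and $\Phi(t)=\Phi_{2M}(t)-H_n(\tau)t$ are $CT$-Lipschitz, and $\sum_i\int V_i\Phi^i(w_V)>2\cp V$. Take $\epsilon=c/T$ with $c$ small and $\theta=(\epsilon/nT)^{C_0}$. Lemma \ref{l:cubical} gives $\theta$-cubical traps $\widehat V_i$ of height $e^{2T_i}$ such that $\sum_i\int\widehat V_i\Phi^i(w)>0$, where $w$ is the survival function of $\widehat V=\widehat V_0+\widehat V_1$. Apply Lemma \ref{l:cloud} to $\widehat V$ and the $W_i$. Using \eqref{e:cloud-b}, \eqref{e:Phi}, and \eqref{e:cloud-a} in turn,
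\begin{align*}
\int V'\Phi(w')&\geq\sum_j\int W^j\Phi(w_{Q(j)}w^j)-\tfrac12\cp\widehat V\\
&\geq\sum_i\sum_{Q\text{ of }\widehat V_i}\lambda_Q|Q|\big(\Phi^i(w_Q)+w_Q\big)-\tfrac12\cp\widehat V\geq\sum_i\int\widehat V_i\Phi^i(w)>0.
\end{align*}
Thus, $I(V')>H_n(\tau)\cp V'$. However, $4V'(2\,\cdot)$ is supported in $B(0,1)$ and bounded by $16\theta^{-13}e^{2(\tau-R)}$, which is at most $e^{2\tau}$ if $C_1$ is large. This is a contradiction.
\end{proof}

\section{From traps to domains}\label{s:domains}

\begin{theorem}\label{t:upper}
For all $n\geq3$ and $T\geq2$, we have $H_n(T)\leq a_nT+C\log(nT)$.
\end{theorem}

\begin{proof}
\emph{Step 1: doubling.} Put $\tau_0=T$ and $\tau_{m+1}=2\tau_m+C_2\log(n\tau_m)$, where the absolute constant $C_2$ is so large that $C_2\log(n\tau_m)\geq C_1\log(n\tau_{m+1})$. Proposition \ref{p:graft} with $V_0=0$ gives $2H_n(\tau_m)\leq H_n(\tau_{m+1})+6$. Hence $H_n(\tau_m)\geq2^m(H_n(T)-6)$. Since $\log(n\tau_{m+1})\leq\frac32\log(n\tau_m)+C$, we also have $2^{-m}\tau_m\leq T+C\log(nT)$. Therefore,
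\[
H_n(\tau_m)\geq\gamma\tau_m\quad\text{for all }m,\qquad\text{where }\gamma:=\frac{H_n(T)-6}{T+C\log(nT)}.
\]
It suffices to prove that $a_n\geq\gamma$, and we may assume that $\gamma>0$. In the rest of this proof, constants may depend on $n$ and $T$.

\emph{Step 2: nested traps.} For each large $k$, choose $T_k\in[k,3k]$ among the numbers $\tau_m$, and put $\theta_k=k^{-5C_0}$ and $M_k=2T_k+10$. By \eqref{e:trunc}, Lemma \ref{l:cubical}, and a dilation, there is a $\theta_k$-cubical trap $W_k$ of height $4e^{2T_k}$ in $B(0,1)$ with
\begin{equation}\label{e:Wk}
\int W_k\Phi_{M_k}(w_{W_k})>(\gamma T_k-3)\cp W_k.
\end{equation}
We construct $\theta_k^2$-cubical traps $V_k=\lambda_k\one_{F_k}$ for $k\geq k_0$, with side lengths $\ell_k$ and survival functions $w_k$. Here $k_0$ is large, and $V_{k_0}$ consists of one cube of height $1$ in $B(0,1)$. Given $V_k$, apply Lemma \ref{l:cloud} to $V_k$ and $W_{k+1}$, with $\epsilon=k^{-2}$ and with $3k^2$ in place of $T$. The result has the form $V'=\lambda_{k+1}\one_{F'}$, where $F'\subset F_k$ is a union of possibly overlapping cubes. Let $F_{k+1}$ be the union of the grid cubes of side length $\ell_{k+1}=\theta_{k+1}\lambda_{k+1}^{-1/2}$ that lie in $F'$. Then
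\begin{equation}\label{e:ell}
\log(\ell_k/\ell_{k+1})=T_{k+1}+O(\log k),
\end{equation}
so \eqref{e:theta} holds at every stage.

A point of $\spt W^j\setminus F_{k+1}$ lies in a boundary layer of one of the cubes of $W^j$, and this layer has relative volume at most $C\theta_{k+1}^{1/2}\leq Ck^{-2}$. By Harnack's inequality, $w^j$ is comparable to a constant on each such cube. Hence $\sum_j\int_{F'\setminus F_{k+1}}W^jw_{Q(j)}w^j\leq Ck^{-2}\cp V_k$. By \eqref{e:cloud-b}, the same bound holds for $\int_{F'\setminus F_{k+1}}V'w'$. By Lemma \ref{l:stable}, it then holds for $\int V_{k+1}|w_{k+1}-w'|$. Redefining $V^j$ to be zero outside $F_{k+1}$, we obtain $V_{k+1}=\sum_jV^j$ and
\begin{equation}\label{e:step}
\sum_j\int\Big(V^j|w_{k+1}-w_{Q(j)}w^j|+(W^j-V^j)w_{Q(j)}w^j\Big)\leq Ck^{-2}\cp V_k,
\end{equation}
where $w_Q$ is the mean of $w_k$ on $Q$. In particular, $\cp V_{k+1}=(1+O(k^{-2}))\cp V_k$, and so $\cp V_k$ converges to some $\mathfrak c\in(0,\infty)$.

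\emph{Step 3: a typical point.} Put $\nu_k=V_kw_k\,dx$. We define random points $X_k$ with laws $\nu_k/\cp V_k$. Given $X_k$, let $Q_k$ be the cube of $V_k$ that contains it. Choose a copy $j$ in $Q_k$ uniformly, and choose $X_k'$ with density $W^jw^j/\cp W^j$. The variable $\xi_k=\min\{\log(1/w^j(X_k')),M_{k+1}\}$ is independent of all earlier choices. By \eqref{e:Wk}, its mean is at least $\gamma T_{k+1}-3$.

The pair $(j,X_k')$ has density $w_{Q(j)}W^jw^j/\cp V_k$. By \eqref{e:step}, this is within $Ck^{-2}$ of $V^jw_{k+1}/\cp V_{k+1}$ in total variation. Using a maximal coupling, \eqref{e:step}, and \eqref{e:cloud-a}, we can choose $X_{k+1}$ with the correct law so that
\[
X_{k+1}=X_k',\qquad w_{k+1}(X_{k+1})\leq2w_{Q_k}w^j(X_k'),\qquad w_{Q_k}\leq2w_k(X_k)
\]
outside an event of probability $Ck^{-2}$. By the Borel--Cantelli lemma, these relations hold for all large $k$, almost surely. Since $0\leq\xi_k\leq Ck$, Kolmogorov's strong law gives $\sum_{i\leq k}(\xi_i-\EE\xi_i)=o(k^2)$. In view of \eqref{e:ell}, almost surely $X_k$ converges to a point $X$ and, for each $\alpha\in(0,\gamma)$,
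\begin{equation}\label{e:typical}
|X-X_k|\leq2\sqrt n\,\ell_k\quad\text{and}\quad w_{Q_k}\leq2w_k(X_k)\leq\ell_k^\alpha\quad\text{for all large }k.
\end{equation}
Let $\nu$ be $\mathfrak c$ times the law of $X$. Fix $\alpha$, and let $\sigma\leq\nu$ be the part of $\nu$ that comes from an event of positive probability on which \eqref{e:typical} holds from a fixed index onward. The probability that $Q_k=Q$ is at most $C\ell_k^{n-2}w_Q$. Hence $\sigma(B(x,\ell_k))\leq C\ell_k^{n-2+\alpha}$ for all $x$ and all large $k$. Since $\log\ell_{k+1}/\log\ell_k\to1$, the measure $\sigma$ vanishes on sets of dimension less than $n-2+\alpha$.

\emph{Step 4: comparison with harmonic measure.} Because $\nu_k\to\nu$ weakly and $\New*\nu_k\leq1$, we have $\New*\nu\leq1$. The Newtonian energy of $\nu_k$ is $\int(1-w_k)\,d\nu_k$, which tends to $\mathfrak c$ by \eqref{e:typical}. Discarding the event $|X-X_k|>2\sqrt n\,\ell_k$ changes this energy by $o(1)$. For fixed $K$, pairs of points at distance at most $K\ell_k$ contribute at most $CK^2\lambda_k\ell_k^2=o(1)$. For the remaining pairs, passing from $X_k$ to $X$ increases the distance by a factor of at most $1+4\sqrt n/K$. Letting $k\to\infty$ and then $K\to\infty$, we find that $\int\New*\nu\,d\nu\geq\mathfrak c$. Therefore, $\New*\nu=1$ at $\nu$-almost every point.

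Choose a compact set $F\subset\{\New*\nu=1\}\cap\spt\nu$ with $\sigma(F)>0$. The balayage of $\nu$ onto $F$ has potential $1$ quasi-everywhere on $F$, so it is the equilibrium measure of $F$. It dominates $\nu|_F$, because $\nu$ does not charge polar sets. The equilibrium measure is a multiple of the hitting distribution from infinity. Thus, it is absolutely continuous with respect to harmonic measure on the outer component of $B(0,2)\setminus F$. It follows that $d_n\geq n-2+\alpha$. Let $\alpha\uparrow\gamma$.
\end{proof}

\section{Dimension-free estimates for subharmonic functions}\label{s:free}

Let $N\geq3$, let $\nu$ be the equilibrium measure of a nonpolar compact set in $\RR^N$, and put $u=1-\New*\nu$. Thus, $0\leq u\leq1$ and $\Delta u=\nu$. Let $P_s=e^{s\Delta}$. Since $u$ is subharmonic, $P_su$ is nondecreasing in $s$. For integers $j\geq0$, put $t_j=e^{-2j}$ and
\[
v_j:=2t_j^2\int_{t_j}^\infty P_su\,\frac{ds}{s^3},\qquad Y_j:=\log\frac1{v_j},\qquad g_j:=v_j-v_{j+1},\qquad q_j:=Y_{j+1}-Y_j.
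\]
The function $v_j\in(0,1]$ is a smooth average of $u$ at length scale $e^{-j}$. We write $|D^2F|$ for the Hilbert--Schmidt norm of the Hessian.

\begin{lemma}[pointwise estimates]\label{l:harnack}
At every point of $\RR^N$,
\[
0\leq q_j\leq4,\qquad0\leq\Delta v_j\leq3e^{2j}v_j,\qquad e^{-j}|\nabla v_j|+e^{-2j}|D^2v_j|\leq Cv_j.
\]
\end{lemma}

\begin{proof}
The expression $2t^2\int_t^\infty P_su\,s^{-3}ds$ is nondecreasing in $t$, and it becomes nonincreasing when divided by $t^2$. This proves the first assertion. For the second, write $\Delta P_su=\partial_sP_su$ and integrate by parts.

Fix $x$, and put $t=t_j$ and $v=v_j(x)$. By monotonicity, $P_su(x)\leq(s/t)^2v$ for all $s\geq t$. Write $\|u\|_{p,s}=(P_s(u^p)(x))^{1/p}$. Nelson's hypercontractive inequality \cite{Ne}, from $L^2$ to $L^4$ with correlation $1/\sqrt3$, states that $\|P_{2s}u\|_{4,s}\leq\|u\|_{2,3s}$. Since $u\leq P_{2s}u$, H\"older's inequality gives
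\[
\|u\|_{2,s}\leq\|u\|_{1,s}^{1/3}\,\|u\|_{4,s}^{2/3}\leq\|u\|_{1,s}^{1/3}\,\|u\|_{2,3s}^{2/3}.
\]
We absorb the last factor, as in the classical method for lowering the exponent in a mean value inequality \cite{LS}. The finite number $K=\sup_{s\geq t}(t/s)^2\|u\|_{2,s}$ satisfies $K\leq v^{1/3}(9K)^{2/3}$. Hence
\[
\|u\|_{2,s}\leq81(s/t)^2v\qquad\text{for all }s\geq t.
\]
Bessel's inequality for the Hermite polynomials of degrees one and two gives $|\nabla P_su(x)|\leq s^{-1/2}\|u\|_{2,s}$ and $|D^2P_su(x)|\leq s^{-1}\|u\|_{2,s}$. Integrate these bounds against $2t^2s^{-3}\,ds$.
\end{proof}

We call a function $F$ on $\RR^N$ \emph{$j$-regular} if it is smooth and
\[
e^{-j}|\nabla F|+e^{-2j}\big(|D^2F|+|\Delta F|\big)\leq C
\]
for an absolute constant $C$. By Lemma \ref{l:harnack}, the functions $Y_j$ and $q_j$ are $j$-regular.

\begin{lemma}[integral estimates]\label{l:entropy}
Let $O\subset\RR^N$ be open with $\nu(O)>0$, and let $K\subset O$ be compact. Put
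\[
\Err_j:=\nu(O)+\int_K\big(|D^2g_j|+e^j|\nabla g_j|+e^{2j}g_j\big).
\]
Then, for all sufficiently large $j$ and $S$,
\begin{equation}\label{e:entropy}
\int_K\big(\Delta v_j+e^{2j}(v_j-u)\big)\leq C\nu(O),\qquad\sum_{i<S}\Err_i\leq CS\nu(O).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{e:v-u}
\Delta v_j=2t_j^2\int_{t_j}^\infty P_s\nu\,\frac{ds}{s^3},\qquad v_j-u=\int_0^\infty P_s\nu\,\min\{1,(t_j/s)^2\}\,ds.
\end{equation}
On $K$, the function $P_s(\nu|_{\RR^N\setminus O})$ and its first two derivatives are bounded uniformly in $s$ and tend to zero uniformly as $s\to0$. So this part of $\nu$ contributes $o(1)$ to $\Err_j$ and to the first integral in \eqref{e:entropy}, and we may replace $\nu$ by $\nu|_O$ in \eqref{e:v-u}. The first estimate follows at once. It also controls the terms $e^{2j}g_j$, since $g_j\leq v_j-u$.

Put $\mu_s=P_s(\nu|_O)/\nu(O)$. By \eqref{e:v-u}, the relevant part of $g_j$ is $\nu(O)\int k_j(s)\mu_s\,ds$, where $0\leq k_j(s)\leq(t_j/s)^2\one_{\{s>t_{j+1}\}}$. Summing geometric series, we see that it suffices to prove
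\begin{equation}\label{e:goal}
\int_{t_S}^1\big(\|D^2\mu_s\|_1+s^{-1/2}\|\nabla\mu_s\|_1\big)\,ds\leq CS+O(1).
\end{equation}
Here $O(1)$ may depend on $N$, $\nu$, and the open set, but not on $S$.

Let $J(s)=\int|\nabla\mu_s|^2/\mu_s$. We use the classical relations (see e.g.~\cite{BGL})
\[
J=-\frac d{ds}\int\mu_s\log\mu_s,\qquad J'=-2\int\mu_s|D^2\log\mu_s|^2,\qquad J\leq\frac N{2s}.
\]
They give $\|\nabla\mu_s\|_1\leq\sqrt J$ and $\|D^2\mu_s\|_1\leq J+\sqrt{-J'}$. Thus, the integrand in \eqref{e:goal} is at most $2J-sJ'+2/s$. Next, $sP_s\nu\leq2^{N/2}\int_s^{2s}P_r\nu\,dr\leq2^{N/2}$, because $\New*\nu\leq1$. Hence $\int\mu_s\log\mu_s\leq\log(1/s)+O(1)$, and so $\int_{t_S}^1J\leq2S+O(1)$. Finally, $\int_{t_S}^1(-sJ')\leq N/2+\int_{t_S}^1J$. This proves \eqref{e:goal}.
\end{proof}

\section{Random slices}\label{s:slices}

\subsection{Overview}\label{ss:overview}

Let $N\geq n\geq3$. Put $\delta=0$ if $N=n$, and $\delta=n^{-1/2}$ if $N>n$. The goal of this section is to compare domains in $\RR^N$ with traps in $\RR^n$.

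\begin{theorem}\label{t:lower}
For all integers $T\geq L\geq2$,
\[
a_N\leq\frac{H_n(T)}T+C\,\frac LT+C\log^2L\,\Big(\frac{\log(nT)}L+\delta L\Big).
\]
\end{theorem}

We fix the following data.
\begin{itemize}
\item Let $R=\lceil C_3\log(nT)\rceil$, where $C_3\geq C_1$ is an absolute constant chosen in the proof of Lemma \ref{l:window}. We may assume that $R\leq L\leq T/12$, since otherwise the theorem follows from $a_N\leq2$.
\item Let
\begin{equation}\label{e:beta}
\beta:=\max\Big\{\frac12,\ \frac{H_n(T)+1}{T-L-2R}\Big\}.
\end{equation}
By Lemma \ref{l:basic}, $\beta\leq4$.
\item Let $\nu$, $u$, and $K\subset O$ be as in \S\ref{s:free}. Let $\psi,\psi^+:\RR^N\to[0,1]$ be smooth, with $\psi^+=1$ on $\spt\psi$ and $\spt\psi^+\subset K$. Both are $j$-regular for all large $j$.
\item Let $\Theta$ be a smooth nondecreasing function with $\Theta=0$ on $(-\infty,0]$ and $\Theta=1$ on $[1,\infty)$.
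\end{itemize}
We first show that $Y_j$ grows on average at a rate not much larger than $\beta$ over any window of at most $L$ scales, provided that the window starts where $q_j\geq1/8$. We then remove this proviso by a stopping argument.

\subsection{Lemmata}

\begin{lemma}\label{l:two-scale}
Let $0\leq l\leq L$ be an integer. If $V=V_0+V_1$ is a trap in $\RR^n$ with $0\leq V_0\leq e^{2R}\one_{B(0,1)}$ and $0\leq V_1\leq e^{2(R+l)}\one_{B(0,1)}$, then
\[
\int V_1w_V\Big(\log\frac1{w_V}-\beta l\Big)\leq14R\cp V.
\]
\end{lemma}

\begin{proof}
Let $\tau$ minimize $H_n(\tau)-\beta\tau$ over the integers in $[0,T]$. By \eqref{e:beta}, the minimum is less than $-\beta(L+2R)$. Since $H_n\geq0$, we have $\tau>L+2R$. By minimality,
\[
H_n(\tau-2R)\geq H_n(\tau)-2\beta R,\qquad H_n(\tau-2R-l)\geq H_n(\tau)-2\beta R-\beta l.
\]
Insert these bounds into \eqref{e:graft} with $T_0=R$ and $T_1=R+l$. We obtain $I(V)-\beta l\int V_1w_V\leq(2\beta R+6)\cp V$.
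\end{proof}

If $N=n$, let $A$ be the identity matrix. If $N>n$, let $A$ be an $N\times n$ matrix of independent centered Gaussian variables of variance $1/n$. Given $x\in\RR^N$, the \emph{slice} of a function $F$ on $\RR^N$ is
\[
F^\sharp(\xi):=F(x+A\xi),\qquad\xi\in\RR^n.
\]
We will integrate over $x$ with respect to Lebesgue measure. For fixed $\xi$, translation invariance shows that the pair $(x+A\xi,A)$ is then distributed like $(x,A)$. \emph{Thus, when we average over $A$, we may treat the point $x+A\xi$ as fixed.} With this convention, and with the derivatives of $F$ evaluated at that point,
\begin{equation}\label{e:slice}
\begin{gathered}
\EE\,|\Delta(F^\sharp)-(\Delta F)^\sharp|^2\leq2\delta^2|D^2F|^2,\\
\EE\big(|\nabla(F^\sharp)|-|\nabla F|\big)^2\leq2\delta^2|\nabla F|^2,\qquad\EE\,|\nabla(F^\sharp)|^4\leq3|\nabla F|^4.
\end{gathered}
\end{equation}
Indeed, for a symmetric matrix $\Sigma$, the variable $\tr(A^{\mathsf T}\Sigma A)$ has mean $\tr\Sigma$ and variance $2\delta^2|\Sigma|^2$. Take $\Sigma=D^2F$ and $\Sigma=\nabla F\otimes\nabla F$.

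\begin{lemma}[one window]\label{l:window}
The following holds for all sufficiently large $j$. If $1\leq l\leq L$ and $\varphi:\RR^N\to[0,1]$ is $j$-regular and supported in $\spt\psi\cap\{q_j\geq1/8\}$, then
\begin{equation}\label{e:window}
\int\varphi\,(Y_{j+l}-Y_j-\beta l)\,d\nu\leq C\Big(\frac RL+\delta L\Big)\sum_{i=j}^{j+L-1}\Err_i.
\end{equation}
\end{lemma}

\begin{proof}
Take $j$ so large that $\psi^+$ is $j$-regular and the first estimate in \eqref{e:entropy} holds from $j$ onward. Dilation by $e^j$ shifts the indices by $j$ and multiplies both sides of that estimate and of \eqref{e:window} by $e^{(N-2)j}$. So we may write $j=0$. Put
\[
\Gamma=Y_l-Y_0-\beta l,\qquad\Err=\sum_{i<L}\Err_i,\qquad p=\lceil3\log L\rceil.
\]
Then $|\Gamma|\leq4l$ and $\Err\geq L\nu(O)$. If $l\leq p$, then \eqref{e:window} is trivial. Assume that $l>p$.

\emph{Step 1: sorting by height.} Choose a smooth $\eta\geq0$ supported in $(-1,1)$ whose integer translates add up to $1$. For $k\in\mathbb Z$, put
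\begin{gather*}
\varphi_k=\varphi\,\eta(Y_0-k),\qquad\chi_k=\psi^+\,\Theta(16q_0-1)\,\Theta(2-|Y_0-k|),\\
X_k=K\cap\{q_0\geq1/16\}\cap\{|Y_0-k|\leq2\}.
\end{gather*}
The functions $\varphi_k$ and $\chi_k$ are $0$-regular, $\chi_k=1$ on $\spt\varphi_k$, and $\spt\chi_k\subset X_k$. Each point lies in at most five of the sets $X_k$. On $X_k$, we have $e^{-k}\leq Cv_0\leq Cg_0\leq C(v_0-u)$. Hence, by \eqref{e:entropy},
\begin{equation}\label{e:volume}
\sum_ke^{-k}|X_k|\leq C\nu(O).
\end{equation}

Write $\xi=(y,z)\in\RR^3\times\RR^{n-3}$; when $n=3$, ignore $z$. Let $D=\{|y|\leq1,\ |z|\leq n+2\}$. For each $k$, $x$, $A$, and $s\in[0,1]$, we will build a trap supported in
\[
Z:=\{\xi\in D:x+A\xi\in X_k\}.
\]
Let $\langle\,\cdot\,\rangle$ denote the operation $|D|^{-1}\EE\int_{\RR^N}\int_0^1(\cdot)\,ds\,dx$. For example, $\langle|Z|\rangle=|X_k|$.

\emph{Step 2: a barrier.} Put $\chi=\chi_k^\sharp\,\Theta(n+2-|z|)$. The second factor has bounded gradient and Laplacian. By \eqref{e:slice}, there is an absolute constant $\kappa$ such that
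\begin{equation}\label{e:chi}
\EE\big(|\nabla\chi|+|\Delta\chi|-\kappa\big)_+\leq C\delta.
\end{equation}
On $\RR^3$, mollify $\min\{1,(10/|y|-1)_+/9\}$ at radius $1/2$, and dilate the result by a small factor $r$. This produces a smooth function $\gamma:\RR^3\to[0,1]$ that equals $1$ for $|y|\leq r/2$ and vanishes for $|y|\geq11r$. The Newtonian potential in $\RR^3$ of
\[
f_0:=(\Delta\gamma)_++2\kappa|\nabla\gamma|+\kappa\gamma
\]
is at most $1/9+C\kappa r$. Fix an absolute $r<1/11$ for which this is at most $1/2$. Put $f(\xi)=f_0(y)\one_Z(\xi)$. Integrating the Newtonian kernel of $\RR^n$ over $z$ gives the kernel of $\RR^3$, so $0\leq\New*f\leq1/2$. By the interior gradient estimate, $|\nabla\New*f|\leq Cn$. Define
\[
h:=8\big(1-\gamma(y)\chi-\New*f\big).
\]
Then $h\leq0$ where $\gamma\chi=1$, and $h\geq4$ outside the interior of $Z$. Also, $h$ is harmonic outside $Z$ and tends to $8$ at infinity. On $Z$,
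\begin{equation}\label{e:h}
(\Delta h)_-\leq C\big(|\nabla\chi|+|\Delta\chi|-\kappa\big)_+.
\end{equation}

\emph{Step 3: the trap.} Put $m_i=e^{k-2}v_i^\sharp$ and $\sigma_i=e^{k-2}(\Delta v_i)^\sharp$. By Lemma \ref{l:harnack},
\begin{equation}\label{e:m}
0\leq\sigma_i\leq3e^{2i}m_i,\qquad e^{-4-4i}\leq m_i\leq(v_i/v_0)^\sharp\leq1\qquad\text{on }Z.
\end{equation}
Fix a smooth convex function $\Psi$ with $\Psi(t)=0$ for $t\leq0$ and $\Psi(t)=t-1$ for $t\geq2$. Put
\[
W=m_p+\Psi(h-m_p)\quad\text{on }Z,\qquad W=h-1\quad\text{outside }Z.
\]
The two formulas agree near $\partial Z$. We have $W\geq m_p$ on $Z$, with equality where $\gamma\chi=1$.

Let $\varpi:\RR^n\to[0,1]$ be a smooth function with $|\nabla\varpi|+|\Delta\varpi|\leq C$ that equals $1$ on $\{|y|\leq r/4,\ |z|\leq n\}$ and is supported in $\{|y|\leq r/2,\ |z|\leq n+1\}$. Since $(n/(n+2))^{n-3}\geq e^{-2}$, we have $\int\varpi\geq c|D|$. Put
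\[
\zeta=\Theta\big(L(\varpi\varphi_k^\sharp-s)\big),\qquad g=m_p-m_l,\qquad U=\tfrac17(W-\zeta g).
\]
On $\spt\zeta$, we have $\gamma\chi=1$ and $7U=(1-\zeta)m_p+\zeta m_l$. The function $U$ is positive, is harmonic outside $Z$, and tends to $1$ at infinity. Moreover, $\int\Delta U=\frac87\int f\leq C|Z|$. On $Z$, with $\Psi'$ and $\Psi''$ evaluated at $h-m_p$,
\[
7\Delta U=\zeta\Delta m_l+(1-\Psi'-\zeta)\Delta m_p+\Pi-\Psi'(\Delta h)_--2\nabla\zeta\cdot\nabla g-g\Delta\zeta,
\]
where $\Pi=\Psi'(\Delta h)_++\Psi''|\nabla(h-m_p)|^2\geq0$. Both $\Psi'$ and $\Pi$ vanish on $\spt\zeta$. In particular, $1-\Psi'-\zeta\geq0$. Put $\Lambda=L(n^4+e^{4p})$ and define
\[
V_1=\frac{\zeta\sigma_l}{7U},\qquad V_0=\frac{(1-\Psi'-\zeta)\sigma_p+\min\{\Pi,\Lambda\}}{7U}\,\one_Z,\qquad V=V_0+V_1.
\]
By \eqref{e:m}, we have $V_1\leq3e^{2l}$ and $V_0\leq3e^{2p}+\Lambda e^{4+4p}\leq(nL)^C$. Since $D\subset B(0,n+3)$, we can choose $C_3$ so that Lemma \ref{l:two-scale} applies to $V$ after a dilation.

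\emph{Step 4: the error.} The function $\er=\Delta U-VU$ vanishes outside $Z$. On $Z$,
\[
|\er|\leq|\Delta m_l-\sigma_l|+|\Delta m_p-\sigma_p|+(\Delta h)_-+\Pi^2/\Lambda+2|\nabla\zeta||\nabla g|+g|\Delta\zeta|.
\]
We average over $A$ using \eqref{e:slice}. By \eqref{e:chi} and \eqref{e:h}, the third term has mean at most $C\delta$. Since $\Pi\leq C(n^2+|\nabla\chi|^2+|\Delta\chi|+|\nabla m_p|^2)$, the fourth has mean at most $C/L$. Also, $\EE|\nabla\zeta|^2+\EE|\Delta\zeta|\leq CL^2$. Finally, on $X_k$, both $|D^2v_p|$ and $|D^2v_l|$ are at most $Ce^{-k}+\sum_{i<l}|D^2g_i|$. Together with \eqref{e:volume}, these bounds give
\[
\sum_ke^{-k}\langle\|\er\|_1\rangle\leq C\Big(\delta+\frac1L\Big)\nu(O)+C\delta\sum_{i<l}\int_K|D^2g_i|+C\sum_{p\leq i<l}\int_K\big(L|\nabla g_i|+L^2g_i\big).
\]
Since $e^{-p}\leq L^{-3}$, we conclude that
\begin{equation}\label{e:error}
\sum_ke^{-k}\langle\|\er\|_1\rangle\leq C(\delta+L^{-2})\,\Err.
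\end{equation}

\emph{Step 5: conclusion.} By Lemma \ref{l:stable}, $\cp V\leq\int\Delta U+2\|\er\|_1\leq C|Z|+2\|\er\|_1$. The function $\Phi(t)=\Phi_{4L}(t)-\beta lt$ is $8L$-Lipschitz. By Lemmas \ref{l:two-scale} and \ref{l:stable}, and because $R\leq L$,
\begin{equation}\label{e:patch}
\int V_1\Phi(U)\leq CR|Z|+CL\|\er\|_1.
\end{equation}
Where $\zeta=1$, we have $\log(1/U)\geq(Y_l-Y_0)^\sharp$ by \eqref{e:m}. Since $Y_l-Y_0\leq4L$, it follows that
\[
7V_1\Phi(U)\geq\sigma_l\big(\zeta\,\Gamma^\sharp-8L\one_{\{0<\zeta<1\}}\big)\quad\text{everywhere}.
\]
At each point of $Z$, we have $|\int_0^1\zeta\,ds-\varpi\varphi_k^\sharp|\leq1/L$, and the set of $s$ with $0<\zeta<1$ has length at most $1/L$. Hence
\[
7e^{2-k}\Big\langle\int V_1\Phi(U)\Big\rangle\geq\frac{\int\varpi}{|D|}\int\varphi_k\Gamma\,\Delta v_l-12\int_{X_k}\Delta v_l.
\]
Sum over $k$, and use \eqref{e:patch}, \eqref{e:volume}, \eqref{e:error}, and \eqref{e:entropy}. We obtain
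\[
\int\varphi\,\Gamma\,\Delta v_l\leq CR\nu(O)+C(\delta L+L^{-1})\Err\leq C\Big(\frac RL+\delta L\Big)\Err.
\]
It remains to replace $\Delta v_l$ by $\nu$. By Lemma \ref{l:harnack}, $|\Delta(\varphi\Gamma)|\leq Ce^{2l}$. Therefore, by \eqref{e:entropy},
\[
\Big|\int\varphi\,\Gamma\,\Delta v_l-\int\varphi\,\Gamma\,d\nu\Big|=\Big|\int\Delta(\varphi\Gamma)\,(v_l-u)\Big|\leq C\nu(O).\qedhere
\]
\end{proof}

Each use of Lemma \ref{l:window} has a cost, so we cannot afford to start a window at every scale. We will try to start at only $O(\log^2L)$ randomly chosen scales.

\begin{lemma}[one block]\label{l:block}
For all sufficiently large $j$,
\[
\int\psi\,(Y_{j+L}-Y_j-\beta L)\,d\nu\leq C\log^2L\,\Big(\frac RL+\delta L\Big)\sum_{i=j}^{j+2L-1}\Err_i.
\]
\end{lemma}

\begin{proof}
Let $\mathcal J\subset\{0,\dots,L-1\}$ contain each $i$ independently with probability
\[
\min\{1,\ 16\log L/(i+1)\}.
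\]
Then $\EE\#\mathcal J\leq C\log^2L$. Put $\pi_i=\Theta(8q_{j+i}-1)$ for $i\in\mathcal J$, put $\pi_i=0$ for the other $i<L$, and put $\pi_L=1$. Define
\[
\phi_i=\pi_i\prod_{i'<i}(1-\pi_{i'}),\qquad G_i=Y_{j+i}-Y_j-\beta i\qquad(0\leq i\leq L).
\]
Since $\sum_i\phi_i=1$,
\begin{equation}\label{e:split}
G_L=\sum_{i\in\mathcal J}\phi_i\,(G_L-G_i)+\sum_{i=0}^L\phi_iG_i.
\end{equation}
For $i\in\mathcal J$, the function $\psi\phi_i$ is supported in $\spt\psi\cap\{q_{j+i}\geq1/8\}$. It is $(j+i)$-regular, because its factors take values in $[0,1]$ and the bounds on their derivatives form a geometric series. Thus, Lemma \ref{l:window} applies to each term of the first sum in \eqref{e:split}.

We claim that the second sum has mean at most $4$ at every point. It never exceeds $4L$, and it is nonpositive if all $G_i\leq0$. Otherwise, let $m\geq1$ be the first index with $G_m>0$. Since $\beta\geq1/2$ and $q_{j+i}\leq4$, at least $m/16$ indices $i<m$ have $q_{j+i}\geq1/4$. Each of them belongs to $\mathcal J$ with probability at least $\min\{1,16\log L/m\}$. Hence, with probability at least $1-1/L$, one of them belongs to $\mathcal J$. In that event, $\phi_i=0$ for all $i\geq m$, and the second sum is nonpositive. This proves the claim.

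Now integrate \eqref{e:split} against $\psi\,d\nu$ and average over $\mathcal J$. The resulting term $4\nu(O)$ is absorbed by the right hand side, because $\Err_i\geq\nu(O)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}

Let $0<\alpha<a_N$. Choose a bounded domain in $\RR^N$ whose harmonic measure has upper dimension greater than $N-2+\alpha$. Inversion about the pole carries the complement of the domain, together with $\infty$, onto a compact set. By the Kelvin transform, the equilibrium measure $\nu$ of this set has the same null sets as the image of harmonic measure. Let $u=1-\New*\nu$.

The upper dimension of $\nu$ is the essential supremum of its lower local dimension \cite[Proposition 10.3]{Fa}. Also, $u=0$ at $\nu$-almost every point. Hence there is a compact set $E$ with $\nu(E)>0$ such that $u(x)=0$ and $\sup_{r>0}r^{-(N-2+\alpha)}\nu(B(x,r))<\infty$ for all $x\in E$. At such a point, $P_s\nu(x)=O(s^{\alpha/2-1})$, and so $v_j(x)=O(e^{-\alpha j})$ by \eqref{e:v-u}. That is,
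\begin{equation}\label{e:decay}
\liminf_{j\to\infty}Y_j/j\geq\alpha\quad\text{on }E.
\end{equation}

Let $O\supset E$ be open, and choose $K$, $\psi$, and $\psi^+$ as in \S\ref{ss:overview} with $\psi=1$ on $E$. Sum the estimate of Lemma \ref{l:block} over the large multiples $j$ of $L$ below $S$, where $S$ is itself a multiple of $L$. Divide by $S$ and let $S\to\infty$. Since $Y_S\geq0$, Fatou's lemma, \eqref{e:decay}, and \eqref{e:entropy} yield
\[
\alpha\,\nu(E)\leq(\beta+C\epsilon)\,\nu(O),\qquad\text{where }\epsilon:=\log^2L\,\Big(\frac RL+\delta L\Big).
\]
Let $O$ shrink to $E$ and then let $\alpha\uparrow a_N$. We obtain $a_N\leq\beta+C\epsilon$. If $\beta>1/2$, then $\beta\leq H_n(T)/T+CL/T$ by \eqref{e:beta}, and we are done. If $\beta=1/2$, then $C\epsilon\geq1/2$ because $a_N\geq1$, and so $a_N\leq2\leq4C\epsilon$. This proves Theorem \ref{t:lower}. \qed

\section{Convergence and computation of Bourgain's constants}\label{s:end}

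\begin{proof}[Proof of Theorem \ref{t:rate}]
Apply Theorem \ref{t:lower} with $T=n$ and $L=\lceil n^{1/4}\rceil$, and then apply Theorem \ref{t:upper}. This gives
\[
a_N\leq\frac{H_n(n)}n+C\,\frac{\log^3n}{n^{1/4}}\leq a_n+C\,\frac{\log^3n}{n^{1/4}}.
\]
Recall that $a_N-a_n=b_n-b_N\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:formula}]
The first inequality in \eqref{e:formula} is Theorem \ref{t:upper}. For the second, apply Theorem \ref{t:lower} with $N=n$, so that $\delta=0$, and with $L=\lceil\sqrt T\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:compute}]
By Theorem \ref{t:rate}, it suffices to treat finite $n$. Given an integer $T\geq2$, choose a rational $\ell>0$ such that $\theta=e^{2T}\ell^2$ satisfies \eqref{e:theta} with $c/T$ in place of $\epsilon$, where $c$ is small. Let $H^*$ be the maximum of $I(V)/\cp V$ over the finitely many traps $V=e^{2T}\one_F$, where $F$ is a nonempty union of cubes of the grid $\ell\mathbb Z^n$ inside $B(0,2)$. Then
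\[
H_n(T)-3\leq H^*\leq H_n(T+1).
\]
For the first inequality, apply \eqref{e:trunc} and Lemma \ref{l:cubical} to a nearly extremal trap and a multiple of $\Phi_{2T+10}(t)-(H_n(T)-3)t$. The second follows by dilation. By Theorem \ref{t:formula},
\[
\Big|2-b_n-\frac{H^*}T\Big|\leq C\,\frac{\log^3(nT)}{\sqrt T}.
\]
The constant is absolute, so a suitable $T$ can be computed from $n$ and $\epsilon$.

It remains to approximate $I(V)/\cp V$ for each $F$. On $F$, the function $w_V$ solves $w+e^{2T}\New*(\one_Fw)=1$. The Newtonian kernel is positive definite, so the inverse of the operator on the left has norm at most $1$ on $L^2(F)$. Thus, the $L^2(F)$ distance from any step function to $w_V$ is at most the norm of its residual, which can be computed to any accuracy. A search through rational step functions finds one with an arbitrarily small residual. Truncating it to take values in $[0,1]$ does not increase its distance to $w_V$. Since $t\log(1/t)$ is $\frac12$-H\"older continuous on $[0,1]$, formula \eqref{e:cap} then gives $I(V)$ and $\cp V>0$ to any accuracy.
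\end{proof}

\end{document}
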